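\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\kw}[1]{\mathsf{#1}\;}
\newcommand{\thread}{\mathsf{thread}}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\ty}{\mathrm{ty}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\pair}{\langle\_,\_\rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\irule}[3]{\dfrac{#2}{#3}\;\text{\small #1}}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{Case: #1.}\ }
\newcommand{\example}{\par\medskip\noindent\emph{Example.}\ }

\title{Type Safety and Optimal Size for Concrete Data Layouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

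\begin{document}
\maketitle

\begin{abstract}
The type theory SNAX of DeYoung and Pfenning describes flat data layout for concurrent programs with futures. Its safety theorem concerns monomorphic programs and abstract addresses, each with a cell of its own. We extend that theorem to impredicative polymorphism and to concrete write-once memory, in which variants overlap and tags may share space with their payloads. A layout is safe for all well-typed programs if and only if it satisfies two elementary conditions, and all safe layouts compute the same results. We then determine exactly how much space safety requires in the worst case. The least number of values of a type that needs $n$ bits is $1,2,3,5,9,15,25,45,\dots$ for $n=0,1,2,\dots$. In particular, every type with $N$ values has a safe layout in at most $3\log_5N\approx1.292\log_2N$ bits, and this constant is optimal.
\end{abstract}

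\noindent\emph{Keywords:} semi-axiomatic sequent calculus, futures, data layout, type safety, polymorphism

\section{Introduction}

Proofs in the semi-axiomatic sequent calculus can be read as concurrent programs that communicate through futures~\cite{DPP20,Halstead85}. DeYoung and Pfenning~\cite{DP22} discovered that this reading also explains data layout. Their type theory SNAX separates cuts, which allocate a block of memory, from \emph{snips}, which start a process that fills in part of an existing block. The parts of a block $\alpha$ are named by abstract addresses such as $\alpha\cdot\pi_1$ and $\alpha\cdot\overline{\mathtt{cons}}$. Their main theorem is type safety, in the form of preservation and progress, for a semantics that gives each abstract address its own cell.

Real layouts do not give each address its own cell. The variants of a union overlap, and pair constructors and units take no space. A compact layout often stores no tag at all: an optional pointer is represented by the pointer itself or by null. DeYoung and Pfenning sketch one translation to numeric addresses and mention bit-packing as an alternative, but their theorem covers neither, and they leave polymorphism to future work. So we ask which concrete layouts are safe, and how small a safe layout can be.

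The first question is not settled by encoding and decoding complete values. With futures, several processes write a value while others read it, and parts of it may never be written. A reader that finds a non-null pointer infers the tag $\mathtt{some}$ even if the process responsible for that tag has not written it and never will. Concrete executions thus take steps that have no counterpart in the abstract semantics.

Our main observation is that the typing of snips justifies these steps. Once a snip has started a process at $a\cdot\overline{\ell}$, the only tag that can ever be written to $a$ is $\ell$. We therefore prove safety for an \emph{eager} semantics, in which readers may act on such commitments. Concrete memory is then described by one invariant: it agrees with \emph{every} way of completing the current commitments to a value.

The second question is combinatorial. The components of a pair are written independently, so they need separate bits. A product of $k$ five-element enumerations therefore takes $3k$ bits, although it has only $5^k$ values. One might expect such losses to compound when products and unions are nested. We show that they do not.

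The contributions of this paper are:
\begin{itemize}
\item preservation and progress for SNAX extended with impredicative polymorphism and eager reads, where type variables may be instantiated by unboxed types of any size (Section~\ref{sec:snax});
\item type safety on concrete memory, with a necessary and sufficient condition on the layout, and independence of results from the layout and the schedule (Theorems~\ref{thm:safety} and~\ref{thm:indep}); and
\item the exact worst-case size of safe binary layouts (Theorem~\ref{thm:size}), together with a layout within a factor $1.441$ of $\log_2N$ that needs only ordinary numeric addresses (Theorem~\ref{thm:offset}).
\end{itemize}
Section~\ref{sec:related} compares these results with earlier work. The appendices contain the full proofs.

\section{Polymorphic SNAX: A type theory with eager reads}\label{sec:snax}

We begin with a self-contained presentation of SNAX~\cite{DP22}, to which we add quantifiers. Apart from the quantifiers, the typing rules differ from the original ones only in presentation.

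\paragraph*{Types.}
Types are given by
\[
A,B,C ::= X \mid \one \mid A_1\otimes A_2 \mid \oplus\{\ell:A_\ell\}_{\ell\in L} \mid \exists\vec X.\dn A \mid \forall\vec X.A_1\to A_2 ,
\]
where $L$ is finite and nonempty. Units, pairs, and unions are \emph{flat}. The last two forms are \emph{reference types}; when $\vec X$ is empty they are the pointer and function types of~\cite{DP22}. We accommodate equirecursive types by allowing a type to be an infinite tree with finitely many free variables, provided that every infinite branch passes through infinitely many reference types. This guardedness condition is closed under substitution. For instance,
\[
\mathit{list}[X]=\oplus\{\mathtt{nil}:\one,\ \mathtt{cons}:X\otimes\dn\mathit{list}[X]\}
\]
stores its elements inline, whatever type replaces $X$.

\paragraph*{Heads, paths, and addresses.}
A flat type has \emph{heads} $k$, each with a set $\sel(k)$ of \emph{selectors}. The type $\one$ has one head $()$ with no selectors. The type $A_1\otimes A_2$ has one head $\pair$ with selectors $\pi_1,\pi_2$. A union has a head $\ell$ with the single selector $\overline\ell$ for each label. We write $A\cdot s$ for the component of $A$ selected by $s$. A \emph{path} of $A$ is a possibly empty sequence $p$ of selectors for which $A\cdot p$ is defined. By guardedness and K\"onig's lemma, a type has finitely many paths.

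An \emph{address} is $x\cdot p$ or $\alpha\cdot p$, where $x$ is a variable and $\alpha$ is a \emph{block}. Each block has a closed type $\ty(\alpha)$, and $\ty(\alpha\cdot p)=\ty(\alpha)\cdot p$ when this is defined. The address $a\cdot p$ \emph{extends} its \emph{prefix} $a$, strictly so if $p$ is nonempty. If two addresses have the same root and neither extends the other, we look at their first difference. They are \emph{parallel} if the differing selectors are $\pi_1$ and $\pi_2$, and \emph{rivals} if they are two labels.

\paragraph*{Processes and their typing.}
Processes, storables, and co-storables are as follows.
\begin{align*}
P,Q &::= x{:}A\leftarrow P;Q \mid a\Leftarrow P;Q \mid \kw{copy}c\;a \mid \kw{write}c\;S \mid \kw{read}a\;T \mid \kw{call}f\,\vec B\,c\,\vec a\\
S &::= k \mid \langle\vec B,b\rangle \mid (\vec X,x,z\Rightarrow P)\\
T &::= (k\Rightarrow P_k)_k \mid (\vec X,x\Rightarrow P) \mid \langle\vec B,b,c\rangle
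\end{align*}
The first two process forms are the cut and the snip. In the judgment $\Gamma;\Omega\vdash P::(c:C)$, the set $\Gamma$ lists what $P$ may read, and $c$ is the \emph{destination} of $P$. The multiset $\Omega$ lists the \emph{eligible} addresses, which are the parts of $c$ already assigned to other processes. We put $[a{:}A]_k=\{a\cdot s:A\cdot s\mid s\in\sel(k)\}$ and $\theta=[\vec B/\vec X]$. Bound variables are fresh.
{\small
\begin{gather*}
\irule{CUT}{\Gamma;\cdot\vdash P::(x:A)\qquad \Gamma,x{:}A;\Omega\vdash Q::(c:C)}{\Gamma;\Omega\vdash x{:}A\leftarrow P;Q::(c:C)}
\qquad
\irule{ID}{a{:}C\in\Gamma}{\Gamma;\cdot\vdash\kw{copy}c\;a::(c:C)}
\\[1ex]
\irule{SNIP}{\Gamma;\Omega_1\vdash P::(a:A)\qquad \Gamma,a{:}A;\Omega_2,a{:}A\vdash Q::(c:C)}{\Gamma;\Omega_1,\Omega_2\vdash a\Leftarrow P;Q::(c:C)}
\qquad
\irule{WRITE}{k\text{ a head of the flat type }C}{\Gamma;[c{:}C]_k\vdash\kw{write}c\;k::(c:C)}
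\\[1ex]
\irule{READ}{a{:}A\in\Gamma\qquad A\text{ flat}\qquad \Gamma,[a{:}A]_k;\Omega\vdash P_k::(c:C)\text{ for every head $k$ of }A}{\Gamma;\Omega\vdash\kw{read}a\;(k\Rightarrow P_k)_k::(c:C)}
\\[1ex]
\irule{$\exists$A}{b{:}\theta A\in\Gamma}{\Gamma;\cdot\vdash\kw{write}c\;\langle\vec B,b\rangle::(c:\exists\vec X.\dn A)}
\qquad
\irule{$\exists$L}{a{:}\exists\vec X.\dn A\in\Gamma\qquad\Gamma,x{:}A;\Omega\vdash P::(c:C)}{\Gamma;\Omega\vdash\kw{read}a\;(\vec X,x\Rightarrow P)::(c:C)}
\\[1ex]
\irule{$\forall$R}{\Gamma,x{:}A_1;\cdot\vdash P::(z:A_2)}{\Gamma;\cdot\vdash\kw{write}c\;(\vec X,x,z\Rightarrow P)::(c:\forall\vec X.A_1\to A_2)}
\qquad
\irule{$\forall$A}{a{:}\forall\vec X.A_1\to A_2\in\Gamma\qquad b{:}\theta A_1\in\Gamma}{\Gamma;\cdot\vdash\kw{read}a\;\langle\vec B,b,c\rangle::(c:\theta A_2)}
\\[1ex]
\irule{CALL}{f[\vec X](z{:}C)(\vec x{:}\vec A)=P\qquad \vec a{:}\theta\vec A\subseteq\Gamma}{\Gamma;\cdot\vdash\kw{call}f\,\vec B\,c\,\vec a::(c:\theta C)}
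\end{gather*}}%
Definitions $f[\vec X](z{:}C)(\vec x{:}\vec A)=P$ are closed, may be recursive, and must satisfy $\vec x{:}\vec A;\cdot\vdash P::(z:C)$. A \emph{program} is a closed process with $\cdot;\cdot\vdash P::(\alpha_0:\ty(\alpha_0))$.

Every derivation of~\cite{DP22} yields one of ours: take all of its antecedents for $\Gamma$ and the eligible ones for $\Omega$. The empty $\Omega$ in the premises of CUT and $\forall$R is no restriction, because an eligible address must extend the destination~\cite[Appendix~B]{DP22}, which is fresh in those premises.

\subsection{Strict and eager semantics}

A \emph{configuration} $\C$ is a finite list of closed \emph{objects} $\thread(c,P)$ and $\cell(c,S)$. Either object \emph{occupies} the address $c$. A configuration is \emph{final} if it has no threads, and a program $P$ starts as $\thread(\alpha_0,P)$. A step rewrites any one thread in place. The order of the list is used only to state invariants.
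\[
\begin{array}{@{}lr@{\;\longrightarrow\;}ll@{}}
\text{cut}&\thread(c,x{:}A\leftarrow P;Q)&\thread(\alpha,[\alpha/x]P),\,\thread(c,[\alpha/x]Q)&\\
\text{snip}&\thread(c,a\Leftarrow P;Q)&\thread(a,P),\,\thread(c,Q)&\\
\text{call}&\thread(c,\kw{call}f\,\vec B\,c\,\vec a)&\thread(c,[c/z,\vec a/\vec x]\theta P)&\\
\text{expand}&\thread(c,\kw{copy}c\;a)&\thread(c,\kw{read}a\;(k\Rightarrow E_k)_k)&\\
\text{write}&\thread(c,\kw{write}c\;S)&\cell(c,S)&\\
\text{branch}&\thread(c,\kw{read}a\;(k\Rightarrow P_k)_k)&\thread(c,P_k)&\\
\text{fetch}&\thread(c,\kw{read}a\;T)&\thread(c,S\triangleright T)&\\
\text{fetch}&\thread(c,\kw{copy}c\;a)&\thread(c,\kw{write}c\;S)&
\end{array}
\]
In a cut step, $\alpha$ is a fresh block of type $A$. In a call step, $P$ is the body of $f$. An expand step requires $\ty(a)$ to be flat; the process $E_k$ consists of a snip $c\cdot s\Leftarrow\kw{copy}(c\cdot s)\;(a\cdot s)$ for each $s\in\sel(k)$, followed by $\kw{write}c\;k$. A fetch step requires that $\ty(a)$ is a reference type and that $\cell(a,S)$ is present, and it uses
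\[
\langle\vec B,b\rangle\triangleright(\vec X,x\Rightarrow P)=[b/x]\theta P,
\qquad
(\vec X,x,z\Rightarrow P)\triangleright\langle\vec B,b,c\rangle=[b/x,c/z]\theta P .
\]
Branch and fetch steps are said to \emph{read} $a$.

The two semantics differ only in the branch step. The \emph{strict} semantics requires $\cell(a,k)$ to be present. Without quantifiers, this is the semantics of~\cite{DP22} up to bookkeeping: we leave empty cells implicit, expand copies at run time, and copy a reference in two steps. The \emph{eager} semantics requires only that $k$ be \emph{known} at $a$, which means that either
\begin{itemize}
\item $k$ is the only head of the flat type $\ty(a)$; or
\item $k$ is a label and some occupied address extends $a\cdot\overline k$.
\end{itemize}

\subsection{Type safety for abstract addresses}

An eager reader can obtain an address before any process has been started there, so we cannot ask readable addresses to be occupied. Call $b$ \emph{settled} if $\ty(b)$ is defined and, for each prefix $a\cdot\overline\ell$ of $b$, the label $\ell$ is known at $a$. Call $b$ \emph{visible} from an object if it is settled and extends an address occupied strictly to the left of that object.

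\begin{definition}
A configuration is \emph{well typed} if the following hold.
\begin{itemize}
\item[(W1)] Objects occupy distinct addresses, these addresses have types, and no two are rivals.
\item[(W2)] If $d$ strictly extends $c$ and both are occupied, then $d$ is occupied to the left of $c$.
\item[(W3)] For each $\thread(c,P)$, and for each $\cell(c,S)$ with $P=\kw{write}c\;S$, there is a typing $\Gamma;\Omega\vdash P::(c:\ty(c))$ such that
(a) for each $b{:}B\in\Gamma$, the address $b$ is visible from the object and $\ty(b)=B$;
(b) each address in $\Omega$ is occupied; and
(c) each occupied address that strictly extends $c$ extends an address in $\Omega$.
\end{itemize}
\end{definition}

The initial configuration of a program is well typed. The ban on rivals is needed for overlapping variants. The configuration typing of~\cite{DP22} does not impose it, and accepts, for example, a configuration with different booleans at $\alpha\cdot\overline{\mathtt{left}}$ and $\alpha\cdot\overline{\mathtt{right}}$.

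\begin{theorem}[Preservation]\label{thm:pres}
If $\C$ is well typed, then every strict step from $\C$ is an eager step, and every eager step leads to a well-typed configuration.
\end{theorem}
\begin{proof}
By cases on the step; see Appendix~\ref{app:abstract}.
\end{proof}

\begin{theorem}[Progress]\label{thm:prog}
In a well-typed configuration, every thread can take a strict step, unless it is about to read from a block in which a thread to its left has its destination. In particular, the leftmost thread can always step.
\end{theorem}
\begin{proof}
By following a visible address down from an occupied prefix; see Appendix~\ref{app:abstract}.
\end{proof}

\section{Concrete layouts for SNAX}\label{sec:concrete}

We now replace cells by write-once locations, each either empty or holding a symbol from an alphabet $\Sigma$. As in~\cite{DP22}, closures remain opaque. A pointer or closure is stored as a \emph{handle}, drawn from a set $H$ with at least two elements. One may think of $\Sigma=\{0,1\}$ and $H=\{0,1\}^{64}$, although in this section both sets may be infinite.

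\subsection{Shapes, stamps, and codes}

We regard the handles as the heads of each closed reference type; they have no selectors. A \emph{shape} of a closed type $A$ is a tree $u=k(u_s)_{s\in\sel(k)}$, where $k$ is a head of $A$ and each $u_s$ is a shape of $A\cdot s$. Shapes are the values that a block can hold, with references treated as atoms. The paths to the nodes of $u$ are its \emph{positions}, and $u|_q$ is the subtree at position $q$.

A \emph{pattern} is a finite partial function $\mathbb N\rightharpoonup\Sigma$. Two subsets of $\mathbb N\times\Sigma$ \emph{clash} if one contains $(i,\sigma)$ and the other contains $(i,\sigma')$ for some $i$ and some $\sigma\ne\sigma'$.

\begin{definition}
A \emph{layout} assigns to each closed type $A$ a size $|A|\in\mathbb N$ and, to each path $p$ of $A$ and each shape $u$ of $A\cdot p$, a pattern $\tau_{A,p}(u)$ called a \emph{stamp}. The \emph{code} of $u$ at $p$ is
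\[
e_{A,p}(u)=\bigcup_{q\text{ a position of }u}\tau_{A,pq}(u|_q).
\]
The layout is \emph{sound} if, for every closed type $A$:
\begin{itemize}
\item[(S1)] for each shape $v$ of $A$, the stamps $\tau_{A,q}(v|_q)$ at the positions $q$ of $v$ have pairwise disjoint domains contained in $[0,|A|)$; and
\item[(S2)] for each path $p$ of $A$, the codes at $p$ of distinct shapes of $A\cdot p$ clash.
\end{itemize}
\end{definition}

The stamp of $u$ is what the writer of its outermost constructor adds to memory. It may be empty, and it may depend on the components of $u$. For $a=\alpha\cdot p$ we abbreviate $\tau_{\ty(\alpha),p}$ and $e_{\ty(\alpha),p}$ to $\tau_a$ and $e_a$.

In general, interpreting an address requires the type of its block and its path. In an \emph{offset layout}, each selector $s$ of each type $B$ has an offset $o(B,s)$, and $\tau_{A,p}(u)$ is $\tau_{A\cdot p,\varepsilon}(u)$ shifted by the sum of the offsets along $p$. Reading or writing then requires only a numeric address and the type of the data stored there.

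\example
The concretization sketched in~\cite{DP22} is an offset layout in which $\Sigma$ consists of the labels and handles. Unions and references stamp their head at location $0$, while pairs and units stamp nothing. The offsets of $\overline\ell$, $\pi_1$, and $\pi_2$ are $1$, $0$, and $|A_1|$. Units have size $0$, references $1$, pairs $|A_1|+|A_2|$, and unions $1+\max_\ell|A_\ell|$. Condition (S1) follows by induction on the shape. Condition (S2) holds because distinct shapes have different heads at some common position.

For the null-pointer layout of $\oplus\{\mathtt{none}:\one,\mathtt{some}:\dn B\}$, both offsets are $0$. The shape with head $\mathtt{none}$ stamps a null symbol, and those with head $\mathtt{some}$ stamp nothing.

\subsection{Running on concrete memory}

Fix a layout, sound or not. A \emph{state} consists of a list of threads, a pattern $M_\alpha$ for each allocated block, and a partial table $\rho_R$ from handles to storables for each closed reference type $R$. It has no cells. Blocks and tables start out empty. A \emph{candidate} at an address $a$ in block $\alpha$ is a shape $u$ of $\ty(a)$ such that $e_a(u)$ does not clash with $M_\alpha$.

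Cut, snip, call, and expand steps are unchanged. The other steps are as follows.

\paragraph*{Reading.}
A thread reading $a$ waits until all candidates at $a$ have the same head $k$. If $\ty(a)$ is flat, it takes branch $k$. Otherwise it performs the fetch step with $S=\rho_{\ty(a)}(k)$.

\paragraph*{Writing.}
A thread executing $\kw{write}c\;S$ first needs a head $k$. If $\ty(c)$ is flat, then $k=S$. Otherwise it may use any \emph{permitted} handle, meaning one for which $\rho_{\ty(c)}(k)$ is undefined or equal to $S$. The thread can step when all candidates at $c$ with head $k$ have the same stamp. It then adds that stamp to the block, sets $\rho_{\ty(c)}(k)=S$ if $k$ is a handle, and terminates. In particular, a writer whose stamp depends only on its head never waits.

\paragraph*{Faults.}
A thread \emph{faults}, instead of stepping or waiting, in any of these situations: its instruction is ill formed for the types of its addresses; it reads and finds no candidate, or a handle with no table entry; it writes and finds no candidate with head $k$; or the stamp it would add touches a filled location or one outside $[0,|\ty(\alpha)|)$.

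\medskip
These rules let a thread act as soon as the contents of memory determine its action. An implementation that waits longer, for example for an explicit tag, just restricts the schedule.

\example
Suppose that the boolean $y$ is never written, and consider
\[
c\cdot\overline{\mathtt{some}}\Leftarrow\kw{write}(c\cdot\overline{\mathtt{some}})\;\langle b\rangle;\ \kw{read}y\;(\mathtt{tt}\Rightarrow\kw{write}c\;\mathtt{some}\mid\mathtt{ff}\Rightarrow\kw{write}c\;\mathtt{some}).
\]
In the strict semantics, a reader of $c$ blocks forever. Under the null-pointer layout, it takes the branch $\mathtt{some}$ once the handle for $b$ is stored. The eager semantics allows this step.

\subsection{Type safety for concrete layouts}

\begin{definition}
A state is \emph{safe} if no thread can fault, and every thread can step unless
\begin{itemize}
\item[(a)] it is about to read or write in a block in which a thread to its left has its destination; or
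\item[(b)] it is about to write a reference and no handle is permitted.
\end{itemize}
A layout is \emph{safe} if every state reachable from a program is safe.
\end{definition}

Exception (a) never applies to the leftmost thread, so safety excludes deadlock, including deadlock among some threads while others keep running. Exception (b) is exhaustion of the handles, which cannot occur when $H$ is infinite.

\begin{theorem}[Type safety]\label{thm:safety}
A layout is safe if and only if it is sound.
\end{theorem}
\begin{proof}
For a sound layout, each concrete step is simulated by an eager step. Conversely, each instance of (S1) and (S2) is tested by a program. See Appendix~\ref{app:concrete}.
\end{proof}

\begin{theorem}[Layout independence]\label{thm:indep}
Fix a program, and consider its strict executions, its eager executions, and its concrete executions under all sound layouts. Suppose that one of them has no threads left after $m$ steps. Then none has more than $m$ steps. Every maximal one, unless it stops for lack of handles, has exactly $m$ steps and ends in the same final configuration $\C$ up to renaming of blocks, or in a state whose blocks hold the codes of the values stored in $\C$.
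\end{theorem}
\begin{proof}
By the simulation and the diamond property of the eager semantics; see Appendix~\ref{app:concrete}.
\end{proof}

\section{The size of safe layouts}\label{sec:size}

Theorem~\ref{thm:safety} reduces the search for small safe layouts to combinatorics. In this section, $\Sigma=\{0,1\}$ and $H$ is finite, so each closed type $A$ has a finite number $N(A)$ of shapes. As in~\cite{DP22}, the size $|A|$ counts the locations of a block. It does not count the mechanism that records whether a location is filled, or the representation of types, addresses, and closures.

\subsection{The exact worst case}

Let $t(n)$ be the least value of $2^a3^b5^c$ over natural numbers with $a+2b+3c=n$. Since $2\cdot2>3$, $2\cdot3>5$, $2\cdot5>3^2$, and $3^3>5^2$, we have $t(0)=1$, $t(1)=2$, $t(2)=3$, and
\[
t(3k)=5^k,\qquad t(3k+1)=9\cdot5^{k-1},\qquad t(3k+2)=3\cdot5^k\qquad(k\ge1).
\]

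\begin{theorem}[Optimal size]\label{thm:size}
There is a safe layout with $t(|A|)\le N(A)$ for every closed type $A$. For every $n$, there is a type with exactly $t(n)$ shapes that has size at least $n$ in every safe layout.
\end{theorem}
\begin{proof}
The lower bound comes from products of enumerations. For the upper bound, we keep a forest of code fragments for each type and join its trees only when a product forces us to. See Appendix~\ref{app:size}.
\end{proof}

Thus the number of bits needed for types with at most $N$ shapes is exactly $\max\{n\mid t(n)\le N\}$. Because $t(n)\ge5^{n/3}$, the layout satisfies
\[
|A|\le3\log_5N(A)<1.293\log_2N(A)\qquad(N(A)\ge2),
\]
with equality on the left for products of five-element enumerations. Every safe layout has $|A|\ge\log_2N(A)$, so this one is also within a factor $1.293$ of the optimum for each individual type. By comparison, the concretization of~\cite{DP22} takes $N-1$ words for the type $\one\oplus(\one\oplus(\cdots))$ with $N$ shapes.

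\example
Let $E_k$ be a union of $k$ units. The type $(E_3\otimes E_3)\oplus E_5$ has $14<t(5)$ shapes, so it must fit in the four bits that its first variant needs anyway. Give each $E_3$ two bits and the codes $00,01,10$. Seven four-bit words remain, namely those with $11$ in one half, and any five of them can serve as the codes of $E_5$. Only units write anything, and no location is reserved for the outer tag.

\subsection{Layouts with numeric addresses}

In the preceding example, the codes of $E_5$ depend on where it occurs. Offset layouts forbid this, but they can come close to the same bound. Call an offset layout \emph{plain} if every variant of a union has offset $0$ and every code $e_{A,\varepsilon}(v)$ has domain exactly $[0,|A|)$. Let $\varphi=(1+\sqrt5)/2$.

\begin{theorem}[Offset layouts]\label{thm:offset}
There is a safe plain offset layout with $|A|\le\log_\varphi N(A)\le1.441\log_2N(A)$ for every closed type $A$. For no $\gamma<1$ does a safe plain layout satisfy $|A|\le\gamma\log_\varphi N(A)$ for all $A$.
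\end{theorem}
\begin{proof}
By a concave potential on the unused range of codes, and by a Fibonacci sequence of unions; see Appendix~\ref{app:offset}.
\end{proof}

\section{Related work}\label{sec:related}

The closest work is that of DeYoung and Pfenning~\cite{DP22}, which builds on~\cite{DPP20}. Snips, eligibility, and projected addresses are theirs. Our Lemma~\ref{lem:elig} sharpens their eligibility lemmas from ``incomparable'' to ``parallel'', and (W3) adapts their configuration typing. Other developments in this family include adjoint modes~\cite{PP22}, termination~\cite{SP22}, a correspondence with message passing~\cite{PP23}, and memory reuse for linear data~\cite{Ng24}. To our knowledge, these do not prove safety for layouts in which tags and payloads share locations. Petersen et al.~\cite{PHCP03} give an earlier logical account of layout, based on ordered types. Passing types at run time so that polymorphic code can use unboxed data is due to Harper and Morrisett~\cite{HM95}, among others.

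Several languages let programmers choose bit-level layouts, including bitdata~\cite{DJL05}, Dargent~\cite{Dargent}, Ribbit~\cite{Ribbit}, and Virgil~\cite{TT24}. Storing tags in unused codes is known as niche optimization~\cite{BM22}, and the layout of Theorem~\ref{thm:offset} is of this kind. Condition (S2) is a version of the ``no confusion'' requirement of~\cite{DJL05,Ribbit}. Most recently, Gyurgyik et al.~\cite{Isomer} proved that their layout rewrites keep representations faithful and preserve the results of terminating functional programs. Their layouts also allow boxing, memoization, and several representations of one value, which ours do not. These conditions concern complete values, whereas Theorem~\ref{thm:safety} covers concurrent access to partly written ones. Teo and Titzer~\cite{TT24} search for small layouts heuristically. We know of no earlier worst-case bound like Theorem~\ref{thm:size}.

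Our write-once locations are those of I-structures~\cite{ANP89}. Waiting until memory distinguishes among incompatible alternatives resembles the threshold reads of Kuper and Newton~\cite{KN13}, who likewise derive determinism from a diamond property. The lower bound in Theorem~\ref{thm:size} uses the standard argument for Kraft's inequality~\cite{Kraft49}.

\section{Conclusion}

We have extended type safety for SNAX to polymorphic programs on concrete memory, identified exactly the layouts for which it holds, and determined their worst-case size. The step from abstract to concrete memory rests on eligibility, which fixes a tag before it is written.

Two questions about size remain. The best constant for arbitrary offset layouts lies between $3/\log_25$ and $1/\log_2\varphi$, and we do not know its value. Nor do we know the complexity of finding the smallest safe layout of a given type. We have also not treated deallocation of linear data or the internal layout of closures.

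\appendix

\section{Metatheorems for abstract addresses}\label{app:abstract}

\begin{lemma}\label{lem:subst}
Process typing is preserved by enlarging $\Gamma$, by substituting types for type variables, and by substituting addresses for address variables.
\end{lemma}
\begin{proof}
By induction on the derivation, renaming bound variables. Substitution preserves membership in $\Gamma$ and the heads of a flat type, and it commutes with $[a{:}A]_k$. No rule requires free addresses to be distinct.
\end{proof}

\begin{lemma}\label{lem:elig}
If $\Gamma;\Omega\vdash P::(c:C)$, then each entry of $\Omega$ has the form $c\cdot p:C\cdot p$ with $p$ a nonempty path of $C$, and any two entries have parallel addresses.
\end{lemma}
\begin{proof}
By induction on the derivation. The claim is immediate for WRITE and for rules with empty $\Omega$. Each of CUT, READ, and $\exists$L has a premise with the same $\Omega$ and the same destination; for READ this uses that every flat type has a head.

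\case{SNIP}
By the second premise, $a=c\cdot p$ and $A=C\cdot p$, the entries of $\Omega_2$ are as claimed, and all of them are parallel to $a$. By the first premise, the entries of $\Omega_1$ are pairwise parallel and have the form $a\cdot q:A\cdot q$. An extension of $a$ is parallel to every address parallel to $a$.
\end{proof}

\begin{lemma}\label{lem:vis}
Let $\C$ be well typed.
\begin{itemize}
\item[(i)] At most one head is known at each address. If $\cell(a,k)$ or $\thread(a,\kw{write}a\;k)$ is present and $\ty(a)$ is flat, then $a\cdot s$ is occupied for each $s\in\sel(k)$, and $k$ is known at $a$.
\item[(ii)] If $b$ is visible from an object $O$, then every occupied address extending $b$ is occupied to the left of $O$.
\item[(iii)] If, moreover, no thread to the left of $O$ has its destination in the block of $b$, then $b$ is occupied by a cell.
\end{itemize}
\end{lemma}
\begin{proof}
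For (i), two known labels would give rivals, contrary to (W1). The rest follows from WRITE and (W3b).

For (ii) and (iii), let $d$ be a prefix of $b$ occupied to the left of $O$. By (W2), every occupied extension of $d$ lies to the left of $O$, which gives (ii). Under the hypothesis of (iii), all these objects are cells. Suppose that $a$ is occupied and extends $d$, and that $a\cdot s$ is a prefix of $b$. Then $\ty(a)$ is flat, so the cell at $a$ holds a head $k$. If $\ty(a)$ is a pair, then $s\in\sel(k)$. If $s=\overline\ell$, then $\ell$ is known at $a$ because $b$ is settled, so $\ell=k$ by (i). In both cases $a\cdot s$ is occupied by (i). Induction along the path from $d$ to $b$ proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
Strict steps are eager by Lemma~\ref{lem:vis}(i). Consider an eager step of the thread at $c$, typed with $\Gamma;\Omega$ as in (W3). Occupied addresses stay occupied, in the same order, so known heads and visibility persist. A new thread is placed immediately to the left of $c$, so every address in $\Gamma$ is visible from it. Only cuts and snips change the occupied addresses. For the other steps, it suffices to retype the object at $c$ with the same $\Omega$ and a context satisfying (W3a).

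\case{cut}
The block $\alpha$ is fresh, so (W1), (W2), and (W3c) are unaffected. Lemma~\ref{lem:subst} types the two threads with $\Gamma;\cdot$ and $\Gamma,\alpha{:}A;\Omega$. The address $\alpha$ is visible from the second.

\case{snip}
Here $\Omega=\Omega_1,\Omega_2$. Apply Lemma~\ref{lem:elig} to both premises. The address $a$ strictly extends $c$ and has type $A$, the addresses in $\Omega_1$ strictly extend $a$, and those in $\Omega_2$ are parallel to $a$. Each previously occupied address $d$ in this block therefore falls into one of three classes:
\begin{enumerate}
\item $d$ extends an address in $\Omega_1$, so it strictly extends $a$ and lies to the left of $c$;
\item $d$ is parallel to $a$; or
\item $d$ is a prefix of $c$, so it is $c$ or lies to the right of $c$.
\end{enumerate}
Indeed, if $d$ strictly extends $c$, then (W3c) puts it in class 1 or 2. If neither of $c,d$ extends the other, then they are parallel by (W1), so $d$ is in class 2.

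This classification gives (W1) and (W2) after the step. The premises type the two threads, and (W3a) and (W3b) hold because $a$ is now occupied to the left of $c$. Condition (W3c) holds at $a$ by class 1. It holds at $c$ because the addresses in $\Omega_1$ extend $a$. At an occupied strict prefix $d$ of $c$, it holds because $c$, and hence $a$, extends an eligible address of $d$. No other object is affected.

\case{call, expand, or write}
A call is typed by Lemma~\ref{lem:subst}. An expansion is typed by READ, then SNIP and ID for each selector, and finally WRITE. A write keeps its typing.

\case{branch}
The address $a$ is visible and $k$ is known at $a$. Hence the addresses in $[a{:}A]_k$ are settled and visible, and the premise of READ for $k$ applies.

\case{fetch}
By Lemma~\ref{lem:vis}(ii), $\cell(a,S)$ lies to the left of the thread. So the context $\Gamma'$ that types the cell is visible from the thread. The cell is typed by $\exists$A or $\forall$R. For a read, inversion and Lemma~\ref{lem:subst} type $S\triangleright T$ with $\Gamma\cup\Gamma';\Omega$. For a copy, $\Omega$ is empty, and the rule that types the cell also types $\kw{write}c\;S$.
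\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prog}]
By inversion on its typing, a thread is about to take a cut, snip, call, expand, or write step, none of which can block, or it is about to read a visible address $a$. In the latter case, unless the stated exception applies, Lemma~\ref{lem:vis}(iii) gives $\cell(a,S)$. The cell and the reader are typed at the same type $\ty(a)$, so a strict branch or fetch step applies.
\end{proof}

\section{Metatheorems for concrete memory}\label{app:concrete}

Consider a well-typed configuration $\C$ in which each cell of reference type is annotated with a handle. We call that handle the head \emph{known} at the address of the cell. At most one head is still known at each address.

For a block $\alpha$, choose a head of $\ty(\alpha\cdot p)$ for every path $p$ of $\ty(\alpha)$, taking the known head whenever there is one. Following the chosen heads from the root determines a shape of $\ty(\alpha)$. We call the shapes obtained in this way the \emph{completions} of $\alpha$.

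\begin{lemma}\label{lem:compl}
Every block has a completion. If $\alpha\cdot p$ is settled, and in particular if it is occupied, then $p$ is a position of every completion of $\alpha$. In that case, all completions have head $k$ at $p$ if and only if $k$ is known at $\alpha\cdot p$.
\end{lemma}
\begin{proof}
Every closed type has a head, so a choice exists. The labels along a settled address are known, so every choice leads to $p$. A known head is always chosen. If no head is known at $\alpha\cdot p$, then its type has at least two heads, using $|H|\ge2$ for references, and either may be chosen.
\end{proof}

We say that $\C$ \emph{describes} a state if they have the same blocks and the same list of threads, if $\rho_{\ty(a)}(k)=S$ for each $\cell(a,S)$ annotated with $k$, and if for every block $\alpha$ and \emph{every} completion $v$ of $\alpha$,
\begin{equation}\label{eq:inv}
M_\alpha=\bigcup_{\alpha\cdot q\text{ occupied by a cell}}\tau_{\alpha\cdot q}(v|_q).
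\end{equation}
The initial configuration of a program describes its initial state.

Call $a$ \emph{finished} if it is occupied and every occupied address extending it is occupied by a cell. By Lemma~\ref{lem:vis}(i), we can then define its stored shape $\sh(a)=k(\sh(a\cdot s))_{s\in\sel(k)}$, where $k$ is the head known at $a$. If $a=\alpha\cdot p$, every completion $v$ has $v|_p=\sh(a)$. So \eqref{eq:inv} implies
\begin{equation}\label{eq:fin}
e_a(\sh(a))\subseteq M_\alpha\qquad\text{for finished }a.
\end{equation}

\begin{lemma}\label{lem:sim}
Suppose that the layout is sound and that $\C$ describes a state. Then the state is safe, and each of its steps is matched by one eager step of $\C$ to a configuration that describes the new state.
\end{lemma}
\begin{proof}
Let $v$ be a completion of $\alpha$, and let $a=\alpha\cdot p$ be settled. Both $M_\alpha$ and $e_a(v|_p)$ are subsets of $e_\alpha(v)$, which is a function by (S1). Therefore
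\begin{equation}\label{eq:cand}
v|_p\text{ is a candidate at }a.
\end{equation}
Typing rules out ill-formed instructions, and Theorem~\ref{thm:pres} keeps $\C$ well typed. Known heads persist, so a step can only shrink the set of completions of a block. Consequently, a step that writes nothing preserves \eqref{eq:inv}; for a fresh block, both sides are empty. This deals with cut, snip, call, and expand steps.

\case{reading $a=\alpha\cdot p$}
The address $a$ is settled, so a candidate exists by \eqref{eq:cand}. If all candidates have head $k$, then all completions have head $k$ at $p$, and $k$ is known at $a$ by Lemma~\ref{lem:compl}. For a flat type, this enables the same eager branch. For a reference type, it gives a $\cell(a,S)$ with $\rho_{\ty(a)}(k)=S$, which enables the same fetch. There is no fault.

If exception (a) does not apply, then $a$ is finished by Lemma~\ref{lem:vis}(ii) and (iii). By \eqref{eq:fin} and (S2), the only candidate is $\sh(a)$, so the thread can step.

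\case{writing $c=\alpha\cdot p$ with head $k$}
Let $\C'$ result from the abstract write, with the new cell annotated by $k$ if $k$ is a permitted handle. Then $k$ is known at $c$ in $\C'$. Let $v$ be any completion for $\C'$. It is also a completion for $\C$, so $v|_p$ is a candidate with head $k$. If all such candidates have the same stamp, that stamp is therefore $\tau_c(v|_p)$. Since $\C$ has no cell at $c$, equation~\eqref{eq:inv} and (S1) show that the stamp lies inside the block and avoids the filled locations. So there is no fault. As $v$ was arbitrary, adding the stamp establishes \eqref{eq:inv} for $\C'$. The table update changes no existing entry.

If exception (a) does not apply, then $c\cdot s$ is finished for each $s\in\sel(k)$, by Lemma~\ref{lem:vis}(i) and (W2). By \eqref{eq:fin} and (S2), the only candidate with head $k$ is $k(\sh(c\cdot s))_s$. So the thread can step unless exception (b) applies.
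\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:safety}]
A sound layout is safe by Lemma~\ref{lem:sim} and induction on the execution. Conversely, suppose that the layout is safe, and fix a closed type $A$.

\smallskip\noindent\emph{Test programs.}
Define $\mathit{loop}[X](z{:}X)=\kw{call}\mathit{loop}\;X\;z$. For each of the finitely many reference types $R=A\cdot q$, fix one storable $S_R$ of that type. If $R=\exists\vec X.\dn B$, take $\langle\vec\one,x_R\rangle$, where $x_R:[\vec\one/\vec X]B$ is allocated by an initial cut that calls $\mathit{loop}$. If $R$ is a function type, take a closure whose body calls $\mathit{loop}$.

For a shape $u$, define a process $\mathit{build}(a,u)$ as follows. At a reference type $R$ it is $\kw{write}a\;S_R$. For a flat shape $k(u_s)_s$ it consists of a snip $a\cdot s\Leftarrow\mathit{build}(a\cdot s,u_s)$ for each $s\in\sel(k)$, followed by $\kw{write}a\;k$.

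Given a path $p=s_1\cdots s_m$ of $A$ and a shape $u$ of $A\cdot p$, put $a_i=y\cdot s_1\cdots s_i$ and
\[
P_m=\mathit{build}(a_m,u),\qquad P_{i-1}=\bigl(a_i\Leftarrow P_i;\ x\leftarrow\kw{copy}x\;a_i;\ Q_i\bigr).
\]
If $s_i$ is $\pi_1$ or $\pi_2$, then $Q_i$ starts $\mathit{loop}$ at the other component by a snip and writes $\pair$ to $a_{i-1}$. If $s_i=\overline\ell$, then $Q_i$ writes $\ell$ to $a_{i-1}$. The test program consists of the initial cuts followed by
\[
y{:}A\leftarrow P_0;\ x\leftarrow\kw{copy}x\;y;\ \kw{write}\alpha_0\;().
\]
It is well typed.

\smallskip\noindent\emph{Running the tests.}
We prove two claims by downward induction on the length of $p$. First, for each $u$, the stamps $\tau_{A,pq}(u|_q)$ have disjoint domains in $[0,|A|)$. Second, (S2) holds at $p$. The first claim for the empty path is (S1).

Run the cuts up to the one that allocates a block $\alpha$ for $y$. Then repeatedly run the leftmost thread with destination in $\alpha$, until $\mathit{build}(\alpha\cdot p,u)$ is complete. Exception (a) never applies to this thread. Each table $\rho_R$ holds only $S_R$, so every handle is permitted, and we use the handles prescribed by $u$.

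We claim that the write at position $q$ of $u$ adds $\tau_{A,pq}(u|_q)$. Inductively, the codes of the components of $u|_q$ are already in memory. By (S2) at the paths $pqs$, no shape other than $u|_q$ can be a candidate with the required head. By safety, some such candidate exists, and its stamp is added without a fault. This proves the first claim, and it leaves $M_\alpha=e_{A,p}(u)$.

Next run the cut that starts the copy of $\alpha\cdot p$, and expand the copy if $A\cdot p$ is flat. The resulting thread reads $\alpha\cdot p$, and no thread to its left has its destination in $\alpha$. By safety it can step, so all candidates have the same head. One of them is $u$. Hence the code of every shape with a different head clashes with $e_{A,p}(u)$. A different shape with the same head differs from $u$ in a component, so its code clashes with $e_{A,p}(u)$ by the induction hypothesis. This proves the second claim.
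\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
We work up to renaming of blocks. In a well-typed configuration each thread has at most one eager step, since known heads and cells are unique. Steps of different threads commute, since known heads and cells persist. Thus two different one-step reducts have a common one-step reduct. By induction on $m$, if a configuration reaches a final configuration $\C$ in $m$ steps, then each of its one-step reducts reaches $\C$ in $m-1$ steps. So every eager execution from it extends to one of length $m$ that ends in $\C$.

By Theorem~\ref{thm:pres} and Lemma~\ref{lem:sim}, strict and concrete executions map step for step to eager ones with the same threads. By Theorems~\ref{thm:prog} and~\ref{thm:safety}, they stop only when no thread remains or the handles run out. In a final configuration every block $\alpha$ is finished, and \eqref{eq:inv} gives $M_\alpha=e_\alpha(\sh(\alpha))$.
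\end{proof}

\section{The optimal size bound}\label{app:size}

By Theorem~\ref{thm:safety}, we may replace ``safe'' by ``sound''. Inductions on a type are on the length of its longest path. We use two facts about $t$, the first from its definition and the second from its explicit values:
\begin{gather}
t(i+j)\le t(i)\,t(j),\label{eq:submult}\\
\frac{t(j+1)}{t(j)}=2\text{ if }j=0,\quad\tfrac32\text{ if }j=1,\quad\tfrac95\text{ if }j=3,6,9,\dots,\quad\tfrac53\text{ otherwise.}\label{eq:ratio}
\end{gather}

\paragraph*{Forests.}
For each closed type $A$ we construct a forest $\F(A)$ and a tree $\T(A)$ that extends it. Their leaves are the shapes of $A$ and lie at level $0$. A node at level $j\ge1$ has one or two children at level $j-1$, reached by edges with distinct labels in $\{0,1\}$. Let $\lambda_j(A)$ and $w_j(A)$ be the numbers of nodes at level $j$ in $\F(A)$ and $\T(A)$, and let $n(A)$ be the height of $\T(A)$.
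\begin{itemize}
\item For $\one$ and for reference types, $\F(A)$ consists of isolated leaves.
\item For a union, $\F(A)$ is the disjoint union of the forests of its variants.
\item For a pair, we designate one factor $D$ as \emph{lower} and the other factor $U$ as \emph{upper}, by the rule given below. Then $\F(A)$ is $\F(U)$ with each leaf replaced by a copy of $\T(D)$.
\end{itemize}
The rule will ensure that $N(D)\ge2$ implies $N(U)\ge2$. It follows that $\lambda_j\ne1$ for $j\ge1$.

To obtain $\T(A)$ from $\F(A)$, consider $j=1,2,\dots$ in turn. If level $j-1$ has a single node, stop; there are no higher nodes because $\lambda_j\ne1$. Otherwise give a parent to each parentless node at level $j-1$, first using the vacant edges of nodes at level $j$ and then creating as few new nodes as possible. Thus
\begin{equation}\label{eq:width}
w_0=\lambda_0=N(A),\qquad w_j=\max(\lambda_j,\lceil w_{j-1}/2\rceil)\quad(1\le j\le n(A)).
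\end{equation}
We have $n(A)\ge j+\lceil\log_2w_j\rceil$, and $w_j=1$ only for $j=n(A)$. For a pair, $n(A)=n(U)+n(D)$.

\paragraph*{Groups.}
We partition each level $j\ge1$ of $\F(A)$ into \emph{groups}. A group of \emph{kind} $(m,w)$ has $mw$ nodes, and each group also has a \emph{weight}. A union inherits the groups of its variants. A pair \emph{creates}, at each level $1\le j\le n(D)$, one group of kind $(N(U),w_j(D))$ and weight $N(U)N(D)$. It also inherits the groups of $U$, with levels raised by $n(D)$ and weights multiplied by $N(D)$. Every group has $m\ge2$. By induction, the weights of the groups at any one level sum to at most $N(A)$.

A level $j$ is \emph{ternary} for $A$ if it contains a group of kind $(3,1)$, or if $j=0$ and $N(A)=3$. In either case $n(A)\ge j+2$. A ternary level $j$ is \emph{tight} if $N(A)<2t(j+1)$, and $A$ is \emph{critical} if it has a tight level.

\paragraph*{The choice of the lower factor.}
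If some factor has $1$, $2$, $4$, or $7$ shapes, then $D$ is such a factor with the fewest shapes. Otherwise, if some factor is critical, then $D$ is a critical factor. Otherwise the choice is arbitrary.

\begin{lemma}\label{lem:extract}
There is a sound layout with $|A|=n(A)$ for every closed type $A$.
\end{lemma}
\begin{proof}
Call an injection $f$ from the shapes of $B$ to binary words of one fixed length \emph{admissible} if $f(u)$ consists of the labels from the leaf $u$ up to the root of its tree in $\F(B)$, followed by a word that depends only on that tree. Reading labels up to the root of $\T(B)$ gives an admissible map $f_B$ of length $n(B)$.

Fix $A$. Given a path $p$ with $A\cdot p=B$, an offset, and an admissible $f$, we define stamps at $p$ and its extensions by induction on $B$. We maintain that the stamps of each shape $u$ have disjoint domains and together spell $f(u)$ at the given offset. For a unit or reference type, the stamp is all of $f(u)$. For a union, the stamp is empty, and we use the restriction of $f$ to each variant, which is admissible. For a pair, admissibility gives $f(u)=f_D(u_D)\,g(u_U)$, where $u_D,u_U$ are the components of $u$ and $g$ is admissible for $U$. The stamp is empty, and we use $f_D$ at the given offset and $g$ at that offset plus $n(D)$.

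Start with the empty path, offset $0$, and $f_A$. Then (S1) holds by construction. Condition (S2) holds because the codes at each path are distinct words on the same interval.
\end{proof}

\begin{lemma}\label{lem:count}
For every closed type $A$, writing $N=N(A)$ and $n=n(A)$:
\begin{itemize}
\item[(a)] $N\ge t(n)$;
\item[(b)] $2N\ge w_j(A)\,t(j+1)$ for $0\le j\le n$; and
\item[(c)] every tight level of $A$ is even.
\end{itemize}
\end{lemma}
\begin{proof}
By simultaneous induction on $A$. If a proper component $D$ has $2$, $4$, or $7$ shapes, then (a) bounds $n(D)$ by $1$, $2$, or $3$, respectively. So
\begin{equation}\label{eq:special}
N(D)\ge2t(n(D)-1)\qquad\text{if }N(D)\in\{2,4,7\}.
\end{equation}

\smallskip\noindent\emph{Weights of groups.}
Consider a group of kind $(m,w)$ at level $j$ of $\F(A)$, with weight $W$. It was created at some level $i$ by a pair with lower factor $D$, where $w=w_i(D)$. It was then raised by further lower factors of total height $j-i$. By (a) for those factors and \eqref{eq:submult}, we have $W\ge m\,N(D)\,t(j-i)$. Using \eqref{eq:submult} again, we obtain:
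\begin{itemize}
\item[(G1)] $W\ge mw\,t(j+1)/2$, by (b) for $D$.
\item[(G2)] $W\ge m\,t(j+\lceil\log_2w\rceil)$, by (a) for $D$.
\item[(G3)] $W\ge mw\,t(j)$ if $w=1$ or the kind is $(4,2)$ or $(7,2)$.
\end{itemize}
For $w=1$, (G3) is (G2). For the other two kinds, the choice rule gives $N(D)\in\{2,4,7\}$, and $n(D)\ge i+1$, so \eqref{eq:special} gives $N(D)\ge2t(i)$.

Call the groups listed in (G3) \emph{heavy} and the others \emph{light}. If $m=2$, the choice rule gives $N(D)=2$, so $w=1$. Light groups therefore have $m\ge3$ and $w\ge2$. Their possible sizes up to $14$ are $6$, $9$, $10$, and $12$.

\smallskip\noindent\emph{Proof of (a).}
For a pair, use the induction hypothesis and \eqref{eq:submult}. The case $n=0$ is trivial. Otherwise, there are $i,j\ge0$ with
\[
n=j+i+1\qquad\text{and}\qquad\lambda_j\ge2^i+1.
\]
To find them, start from $w_{n-1}\ge2$. As long as $w_j\ne\lambda_j$, descend one level, using $w_{j-1}\ge2w_j-1$ from \eqref{eq:width}.

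Note that $2^i+1\ge t(i+1)$ for all $i$. If $j=0$, this proves (a). So assume $j\ge1$, which makes $A$ a union. If all groups at level $j$ are heavy, then $N\ge\lambda_jt(j)\ge t(i+1)t(j)\ge t(n)$. If $\lambda_j\ge2t(i)$, then (G1) gives $N\ge t(i)t(j+1)\ge t(n)$. So assume that there is a light group and that $2^i+1\le\lambda_j<2t(i)$. The values of $2t(i)$ for $i=0,\dots,4$ are $2,4,6,10,18$, and $2t(i)\le2^i$ for $i\ge5$. Since a light group has at least six nodes, only two cases remain.

\case{$\lambda_j=9$ and $n=j+4$}
If the level is a single group of kind $(3,3)$, then (G2) gives $N\ge3t(j+2)\ge t(j+4)$. Otherwise it consists of a $(3,1)$ group from a variant $A_1$ and a $(3,2)$ group from a variant $A_2$. If these are the same variant, then its tree has height at least $j+4$, and the induction hypothesis applies. So assume that they differ, which gives $N\ge N(A_1)+N(A_2)$.

The pair that created the $(3,2)$ group also created a $(3,1)$ group at the root level of its lower factor. That group lies at a level $j'>j$ of $\F(A_2)$. If $j'\ge j+2$, then $N(A_2)\ge3t(j+2)\ge t(j+4)$. So assume that $j+1$ is ternary for $A_2$. We apply (c) to whichever of the levels $j$ and $j+1$ is odd, and (G2) to the other:
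\begin{align*}
j\text{ odd:}\qquad&N\ge2t(j+1)+3t(j+1)=5t(j+1)\ge t(j+4),\\
j\text{ even:}\qquad&N\ge3t(j)+2t(j+2)\ge3t(j+2)\ge t(j+4).
\end{align*}

\case{$\lambda_j=17$ and $n=j+5$}
Here $t(n)=5t(j+2)$. If $t(j+2)=\frac53t(j+1)$, then (G1) suffices, because $\frac{17}2\ge\frac{25}3$. Otherwise $j\equiv2\pmod3$. With $x=t(j)$, we then have
\[
t(j+1)=\tfrac53x,\qquad t(j+2)=3x,\qquad t(j+3)=5x,\qquad t(n)=15x.
\]
By (G1), every group weighs at least $\frac56x$ per node. Since $5+12\cdot\frac56=15$, it suffices to find five nodes in groups that weigh at least $x$ per node. Heavy groups do. Some group has odd size, so that $m\ge3$ and $w\in\{1,3,5\}$, and by (G2) it does too. We are done unless this group has three nodes and all the other groups are light. But $14$ is not a sum of numbers from $\{6,9,10,12\}$.

\smallskip\noindent\emph{Proof of (b).}
We use a side induction on $j$. For $j=0$ equality holds. Let $j\ge1$ and $w=w_j$. If $w\le3$, then (a) and \eqref{eq:ratio} give $N\ge t(j+\lceil\log_2w\rceil)\ge w\,t(j+1)/2$. If $w=\lambda_j$, use (G1). Otherwise $w\ge4$ and $w_{j-1}\ge2w-1$. The side induction hypothesis and \eqref{eq:ratio} give
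\[
2N\ge w_{j-1}\,t(j)\ge\tfrac59w_{j-1}\,t(j+1),
\]
which suffices unless $w=4$ and $w_{j-1}=7$.

In that case it is enough to show $N\ge6t(j-1)$, because $t(j+1)\le3t(j-1)$. If $\lambda_{j-1}\ne7$, then $j\ge2$ and $w_{j-2}\ge13$, so $2N\ge13t(j-1)$. If $\lambda_{j-1}=7$, then $N\ge7t(j-1)$. This is immediate for $j=1$. For $j\ge2$, all groups at level $j-1$ are heavy, since a light one would leave exactly one node.

\smallskip\noindent\emph{Proof of (c).}
Let $j\ge1$ be tight. If $A$ is a union, then $j$ is tight for the variant that contains the $(3,1)$ group, so it is even. Otherwise $A$ is a pair, and $j=j_0+n(D)$ for a ternary level $j_0$ of $U$. The level $j_0$ is tight for $U$, since otherwise $N\ge2t(j_0+1)\,t(n(D))\ge2t(j+1)$. Hence $j_0$ is even and $U$ is critical. The choice rule leaves three possibilities for $D$.
\begin{itemize}
\item If $N(D)=1$, then $j=j_0$.
\item If $N(D)\in\{2,4,7\}$, then (a) for $U$ and \eqref{eq:special} give $N\ge t(j_0+2)\cdot2t(n(D)-1)\ge2t(j+1)$. This contradicts tightness.
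\item If $D$ is critical, let $j_1$ be a tight level of $D$. It is even, and $t(n(D))\le N(D)<2t(j_1+1)\le t(j_1+3)$. Together with $n(D)\ge j_1+2$, this gives $n(D)=j_1+2$. So $j$ is even.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The upper bound follows from Lemmas~\ref{lem:extract} and~\ref{lem:count}(a).

For the lower bound, suppose that $k$ binary patterns clash pairwise and each has at most $d$ locations. A uniformly random assignment of bits extends each with probability at least $2^{-d}$, and these events are disjoint. Hence $k\le2^d$.

Write $t(n)=2^a3^b5^c$ with $a+2b+3c=n$. Let $A$ be a product of $a$ two-element, $b$ three-element, and $c$ five-element enumerations, or $\one$ if $n=0$. Then $N(A)=t(n)$. In a sound layout, (S2) and the preceding paragraph give each factor a shape whose code has at least $1$, $2$, or $3$ locations, respectively. These shapes together form a shape of $A$. By (S1), their codes have disjoint domains in $[0,|A|)$, so $|A|\ge n$.
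\end{proof}

\section{The bound for offset layouts}\label{app:offset}

\begin{proof}[Proof of Theorem~\ref{thm:offset}]
\emph{Construction.}
For each closed type $A$ we define a number $r(A)\ge1$ and an injection $\nu$ from its shapes to $[0,r(A))$. We put $|A|=\lceil\log_2r(A)\rceil$. The code of $u$ is $\nu(u)$ written with $|A|$ bits, least significant first.
\begin{itemize}
\item For $\one$, put $r=1$. For a reference type, put $r=|H|$, number the handles, and stamp the whole code.
\item For $A_1\otimes A_2$, write $r_i=r(A_i)$ and $n_i=|A_i|$. Put $\nu(u_1,u_2)=\nu(u_1)+2^{n_1}\nu(u_2)$ and $r=r_1+2^{n_1}(r_2-1)$. The size is $n_1+n_2$, the offsets are $0$ and $n_1$, and the stamp is empty.
\item For a union, start with $r$ and $\nu$ of a variant of largest size, and add the other variants one at a time. To add a variant of size $m$, send each of its shapes $u$ to the unique number in $[r,r+2^m)$ congruent to $\nu(u)$ modulo $2^m$, and increase $r$ by $2^m$. The low bits of each resulting code are the code of its payload. The stamp consists of the remaining bits.
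\end{itemize}
This is a plain offset layout, and it is sound because $\nu$ is injective.

\smallskip\noindent\emph{Upper bound.}
Let $\psi(x)=x^{\log_2\varphi}$. This function is increasing, concave, subadditive, and multiplicative, and $\psi(2^m)=\varphi^m$. Put $n=\lceil\log_2r\rceil$ and $g=2^n-r+\frac12$, so that $\frac12\le g\le2^{n-1}$. We prove
\begin{equation}\label{eq:pot}
N+\psi(g)\ge\varphi^{n+1}
\end{equation}
for every type, and for every intermediate stage of a union with $N$ the number of shapes added so far. It implies $N\ge\varphi^{n+1}-\varphi^{n-1}=\varphi^n$, as required. For $\one$, equality holds in \eqref{eq:pot}. A reference type has the same $N$ and $r$ as a union of $|H|$ units.

\case{adding a variant of size $m\le n$}
By induction, $N$ grows by at least $\psi(2^m)$. If $r+2^m\le2^n$, then $n$ is unchanged and $g$ becomes $g-2^m$, so subadditivity preserves \eqref{eq:pot}. Otherwise $g<2^m\le2^n$, the size becomes $n+1$, and $g$ becomes $g'=2^n+g-2^m$. Concavity gives $\psi(g')+\psi(2^m)\ge\psi(g)+\psi(2^n)$. The left side of \eqref{eq:pot} thus grows by at least $\varphi^n=\varphi^{n+2}-\varphi^{n+1}$.

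\case{a pair}
Let $N_i,g_i$ belong to $A_i$. Put $y=g_1/2^{n_1}\le\frac12$ and $\delta=\psi(\frac12)-\psi(y)\ge0$. By induction, $N_1\ge\varphi^{n_1}(\varphi-\psi(y))=\varphi^{n_1}(1+\delta)$. Also $g=2^{n_1}(g_2-\frac12+y)$, so concavity gives $\psi(g)\ge\varphi^{n_1}(\psi(g_2)-\delta)$. Since $N_2\ge1$,
\[
N_1N_2+\psi(g)\ge\varphi^{n_1}\bigl(N_2+\psi(g_2)\bigr)\ge\varphi^{n_1+n_2+1}.
\]

\smallskip\noindent\emph{Lower bound.}
Let $G_0=\one$, $G_1=\one\oplus\one$, and $G_{k+1}=G_k\oplus G_{k-1}$. By induction, $N(G_k)<\varphi^{k+1}$. Suppose that a sound plain layout satisfies $|A|\le\gamma\log_\varphi N(A)$ with $0<\gamma<1$. Then $|G_k|<\gamma(k+1)$, and in particular $|G_k|\le k$.

We show by induction on $k\ge1$ that $|G_k|=k$, and that some code $z$ of $G_{k-1}$ has both $z0$ and $z1$ as codes of $G_k$. For $k=1$, the two codes of $G_1$ must be $0$ and $1$, and $z$ is empty. For the step, $G_{k+1}$ has three distinct codes of equal length: two from its first variant, beginning with $z0$ and $z1$, and one from its second, beginning with $z$. This is impossible at length $k$, so $|G_{k+1}|=k+1$. If the third code begins with $zb$, then $zb0$ and $zb1$ are both codes of $G_{k+1}$, and $zb$ is a code of $G_k$.

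Thus $k<\gamma(k+1)$ for all $k\ge1$, which is a contradiction.
\end{proof}

\end{document}
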